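# A short proof of Dowdall's dilatation bounds for point-pushing maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowdall proved that pushing a point around a primitive filling curve with $k$ self-intersections gives a pseudo-Anosov map whose dilatation lies between $(k+1)^{1/5}$ and $9^k$. We give a short proof. It yields the stronger bounds $\sqrt{k+2}$ and $(3+2\sqrt2)^k$, and it does not need primitivity.

## 1. Introduction

Let $S$ be an orientable surface of genus $g$ with $n$ punctures, where $3g+n>3$. Let $\gamma$ be a loop based at $p\in S$. An isotopy of $S$ that starts at the identity and drags $p$ once around $\gamma$ ends at a homeomorphism fixing $p$. Its class $\mathcal P(\gamma)\in\operatorname{Mod}(S,p)$ is the *point-push* along $\gamma$.

We assume that $\gamma$ *fills*: every loop freely homotopic to it meets every essential simple closed curve. Kra [K] proved that $\mathcal P(\gamma)$ is then pseudo-Anosov. Write $\lambda_\gamma$ for its dilatation, and $i(\gamma)$ for the least number of self-intersections of a loop freely homotopic to $\gamma$.

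### Previous results

The main theorem of Dowdall [D] states that
$$(i(\gamma)+1)^{1/5}\le\lambda_\gamma\le 9^{\,i(\gamma)},$$
where the lower bound assumes that $\gamma$ is primitive in $\pi_1(S)$. He extends the lower bound to non-primitive curves, with weaker estimates in a few cases on $S_{0,4}$, $S_{1,1}$ and $S_{1,2}$. His examples show that the exponent $1/5$ cannot be raised above $1$.

His proof of the lower bound follows infinitely many moving points in the universal cover. It uses a Bass–Serre tree, a divergence estimate for lifts of $\gamma$, a recursive construction of points that constrain the iterates of a curve, and a proof that these points are distinct. His upper bound uses an invariant pretrack and its incidence matrices.

Chor and Meiwes [CM] proved a related entropy bound on closed surfaces, with exponent $1/16$ and no filling hypothesis, using the forcing theory of Le Calvez and Tal. Aougab and Gaster [AG] improved Dowdall's bounds for random curves. The survey [A] reports that tighter results for general point-pushes remain elusive.

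Zhang [Z, Theorem 3.1] states the bound $\lambda_\gamma\ge 2i(\gamma)+1$ for primitive $\gamma$. His argument counts the strands dragged along by the moving point and treats this count as a lower bound for a geometric intersection number. It does not show that the strands cannot be removed by an isotopy, which is the difficulty identified in [D, §4]. Indeed, the count never uses that $\gamma$ has as few double points as possible. After adding small kinks to $\gamma$, it would give arbitrarily large bounds for the same mapping class. We therefore regard that argument as incomplete, and we neither use nor prove the linear bound.

### What is new

**Theorem.** *For every filling loop $\gamma$ on $S$, primitive or not,*
$$\sqrt{i(\gamma)+2}\;\le\;\lambda_\gamma\;\le\;(3+2\sqrt2)^{\,i(\gamma)}\;<\;9^{\,i(\gamma)}.$$

This contains Dowdall's theorem and removes the exceptional non-primitive cases.

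The main contribution is the proof of the lower bound. We represent $\gamma$ by one segment of the expanding leaf that issues from $p$, closed up along a short contracting transversal. The leaf cannot return to the transversal quickly, so this representative has few double points. The argument never iterates a curve and never has to show that a picture is in minimal position.

Comparing a short loop with its image is in the spirit of Farb, Leininger and Margalit [FLM]. Tsai [T] used fixed points forced by a Lefschetz number to bound dilatations from below. In the upper bound, the factor of $3$ at each of $2i(\gamma)$ steps is Dowdall's. We obtain it from the squares dual to $\gamma$, without train tracks.

## 2. Standard facts

Let $f$ be the pseudo-Anosov representative of $\mathcal P(\gamma)$, and put $\lambda=\lambda_\gamma$. There is a singular flat metric on $S$ in which $f$ is affine, multiplying horizontal lengths by $\lambda$ and vertical lengths by $1/\lambda$. Singularities in $S\setminus\{p\}$ have at least three prongs. The *width* of a path made of horizontal and vertical segments is the total length of its horizontal segments.

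We use three textbook properties of pseudo-Anosov maps; see [FLP, Exposés 5, 9 and 12] and [FM, Chapter 14].

* **(F1)** A horizontal ray issuing from $p$ never runs into a singularity, a puncture or $p$. It is injective and dense.
* **(F2)** A nonsingular horizontal segment in $S\setminus\{p\}$ has the least width among paths homotopic to it, rel endpoints, in $S\setminus\{p\}$. (In the universal cover of $S\setminus\{p\}$, each nonsingular vertical leaf crossing the segment separates its endpoints.)
* **(F3)** For essential simple closed curves $a,b$ in $S\setminus\{p\}$, the geometric intersection number $i(a,f^m(b))$ is asymptotic to a positive multiple of $\lambda^m$.

The point $p$ has exactly one prong. Otherwise $f$ would be a pseudo-Anosov homeomorphism of the unmarked surface $S$, where it is isotopic to the identity. So there is a unique horizontal ray $U\colon[0,\infty)\to S$ with $U(0)=p$. Parametrized by arc length, it satisfies
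$$f(U(t))=U(\lambda t).$$

## 3. The lower bound

Take an isotopy from the identity to $f$ that drags $p$ around $\gamma$. Lift it to the universal cover $\tilde S$ of $S$, starting at the identity. It ends at a lift $F$ of $f$ that commutes with all deck transformations. By construction:

$(\ast)$ For each lift $\tilde p$ of $p$, every path from $\tilde p$ to $F(\tilde p)$ projects to a loop homotopic to $\gamma$.

**Lemma 1.** *There is a tree $V\subset S\setminus\{p\}$, made of finitely many vertical segments issuing from one point or one puncture, such that $F$ maps each lift of $V$ into itself. In particular $f(V)\subset V$.*

*Proof.* Compactify $S$ to a surface $\Sigma$ by adding the circle of directions at each puncture. Since $f$ is affine, it extends to $\Sigma$, and $F$ extends to $\tilde\Sigma$. Since $F$ commutes with the deck group, it preserves each boundary line of $\tilde\Sigma$ and its orientation.

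Give $\Sigma$ an auxiliary hyperbolic metric with geodesic boundary. If $F$ had no fixed point, the unit vector at $x$ pointing towards $F(x)$ would descend to a nowhere-zero vector field on $\Sigma$, tangent to the boundary. This is impossible because $\chi(\Sigma)<0$. So $F$ fixes a point $\tilde z$.

If $\tilde z$ is an interior point, its image $z\in S$ differs from $p$, by $(\ast)$. Let $V$ be the union of all vertical segments of a small length $\varepsilon$ issuing from $z$.

If $\tilde z$ lies on a boundary line, the vertical directions form a discrete $F$-invariant subset of that line. So $F$ also fixes the first vertical direction after $\tilde z$. Let $V$ be the segment of length $\varepsilon$ issuing from the puncture in that direction.

In both cases $F$ maps one lift of $V$ into itself, because it contracts vertical lengths. It commutes with the deck group, so it does the same for every lift. ∎

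The ray $U$ meets $V$ in countably many points, so we may choose $\varepsilon$ such that $U$ misses the tips of $V$. By (F1) there is a first time $u>0$ at which $U$ meets $V$. Then $U(\lambda u)=f(U(u))$ also lies in $V$. Let
$$u=t_0<t_1<\dots<t_N=\lambda u$$
be all the times in $[u,\lambda u]$ at which $U$ meets $V$. There are finitely many, by transversality.

**Lemma 2.** $i(\gamma)\le N-1$.

*Proof.* Lift $U[0,u]$ to a path from $\tilde p$ to a lift $\tilde V$ of $V$. Its image under $F$ is a lift of $U[0,\lambda u]$ that runs from $F(\tilde p)$ to the same tree $\tilde V$. Let $J$ be the arc in $V$ from $U(u)$ to $U(\lambda u)$. By $(\ast)$,
$$\gamma\simeq U[0,u]\cdot J\cdot U[0,\lambda u]^{-1}.$$
So $\gamma$ is freely homotopic to $J\cdot U[u,\lambda u]^{-1}$. This loop consists of two embedded arcs, and its double points are among $U(t_1),\dots,U(t_{N-1})$. ∎

**Lemma 3.** $t_j-t_{j-1}\ge u/(\lambda+1)$ *for* $1\le j\le N$.

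*Proof.* Let $\sigma=U[t_{j-1},t_j]$, and let $s$ be its length. Consider the connected finite graph
$$\Theta=V\cup\sigma\cup f(\sigma).$$
If $V$ issues from a puncture, we omit a short initial piece of $V$ that misses $U[0,\lambda^2u]$, so that $\Theta$ is compact. The horizontal edges of $\Theta$ have total length $(\lambda+1)s$, and $\Theta$ is disjoint from $U[0,u)$. Let $\Delta$ be the component of $S\setminus\Theta$ that contains $p$.

*Step 1: $\Delta$ is an unpunctured disc.* A lift of $\sigma$ joins two lifts of $V$, possibly equal, and its image under $F$ joins the same two. Hence $f(\sigma)$ is homotopic in $S$, rel endpoints, to a path $c$ made of an arc of $V$, then $\sigma$, then another arc of $V$. The width of $c$ is $s<\lambda s$, so by (F2) there is no such homotopy in $S\setminus\{p\}$. Thus $\Theta$ contains a loop that is contractible in $S$ but not in $S\setminus\{p\}$.

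Let $X$ be the union of $S\setminus\Delta$ and a thin regular neighbourhood of $\Theta$. This is a connected subsurface that misses $p$, and its complement is homeomorphic to $\Delta$. If $\Delta$ were not a disc, then $\pi_1(X)\to\pi_1(S)$ would be injective by van Kampen's theorem. Our loop would then contract in $X\subset S\setminus\{p\}$, a contradiction.

*Step 2: the perimeter of $\Delta$ has width at least $2u$.* Since $p$ has one prong, a horizontal leaf close to $U[0,u]$ runs in along one side of it, turns around $p$, and runs back along the other side. This gives a horizontal segment $h$ of length $2u$, with endpoints on $V$ and interior in $\Delta\setminus\{p\}$.

```
                   h              |
       .--------------------------+
      (   p ----------------------+-------->  U
       '--------------------------+
                                  |  V
```

The arc $h$ cuts $\Delta$ into two discs, only one of which contains $p$. Push $h$ across the other one. This homotopes $h$ in $S\setminus\{p\}$, rel endpoints, to part of the perimeter of $\Delta$. By (F2), that part has width at least $2u$.

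The perimeter of $\Delta$ runs over each edge of $\Theta$ at most twice. Therefore $2u\le 2(\lambda+1)s$. ∎

**Proof of the lower bound.** Summing Lemma 3 over $j$ gives $(\lambda-1)u\ge Nu/(\lambda+1)$. Together with Lemma 2, this gives
$$\lambda^2-1\;\ge\;N\;\ge\;i(\gamma)+1.\qquad∎$$

## 4. The upper bound

Put $k=i(\gamma)$. The dilatation depends only on the free homotopy class of $\gamma$. So we may assume that $\gamma$ is immersed with exactly $k$ transverse double points. Since $\gamma$ fills, $k\ge1$ and every complementary region is a disc or a once-punctured disc.

Choose a small disc in each region, centred at the puncture if there is one. Join these discs by $2k$ disjoint *dual arcs* that miss $p$, one crossing each edge of the four-valent graph $\gamma$. Let $Q$ be the graph formed by the dual arcs and the boundaries of the small discs. Outside the small discs, $Q$ cuts $S$ into $k$ squares with truncated corners, one around each double point. The loop $\gamma$ crosses each dual arc once. It passes through each square twice, each time between opposite sides.

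Every loop in $S\setminus\{p\}$ is homotopic there to a loop in $Q$. Define the *size* of a loop in $Q$ to be the number of times it traverses dual arcs.

Fix essential simple closed curves $a,b$ in $S\setminus\{p\}$, with $a$ missing the small discs and transverse to the dual arcs. Homotope $b$ into $Q$. Now push $p$ around $\gamma$ repeatedly, dragging this loop along.

While the moving point stays inside a square, $Q$ need not move. When the point crosses a dual arc, it pushes that arc ahead of it into the square it enters. In the complement of the moving point, the pushed arc is homotopic rel endpoints to the path around the other three sides of that square. We make this replacement each time, so that the loop stays in $Q$.

Each crossing at most triples the size, and there are $2k$ crossings per lap. Hence $f^m(b)$ is homotopic in $S\setminus\{p\}$ to a loop of size $O(9^{km})$. It follows that $i(a,f^m(b))=O(9^{km})$, and (F3) gives $\lambda\le 9^k$. **This completes the proof of Dowdall's theorem.**

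For the better constant, let $\rho=1+\sqrt2$, so that $2\rho^{-1}+\rho^{-2}=1$. Number the successive crossings of dual arcs $1,2,3,\dots$, continuing through all laps. At each moment, give each dual arc the weight $\rho^{-r}$, where $r$ is the number of the next crossing of that arc.

At crossing $j$, an arc of weight $\rho^{-j}$ is replaced by three sides of a square. The opposite side is crossed at step $j+1$. The other two are next crossed at consecutive steps $l$ and $l+1$, with $l\ge j+1$. Since
$$\rho^{-j-1}+\rho^{-l}+\rho^{-l-1}\le\rho^{-j}\,(2\rho^{-1}+\rho^{-2})=\rho^{-j},$$
the total weight of the loop never increases. After $m$ laps every dual arc has weight at least $\rho^{-2k(m+1)}$, so the loop has size $O(\rho^{2km})$. By (F3), $\lambda\le\rho^{2k}=(3+2\sqrt2)^k$. ∎
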